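# Subwavelength resonances of nested spherical shells from a single polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Kong, Liu and Zhu showed that $N$ concentric high-contrast shells have exactly $2N$ subwavelength resonances, and expanded them to two terms using a tridiagonal capacitance matrix. We give a short, elementary and self-contained proof. The resonance condition is a polynomial of degree at most $N$ in $\omega^2/\delta$, with coefficients holomorphic in the frequency $\omega$ and the contrast $\delta$. The scalar implicit function theorem produces $N$ roots, and the degree bound shows that there are no others.

## 1. The theorem

Fix radii $R=r_1^+>r_1^->r_2^+>\dots>r_N^+>r_N^->0$ and wave speeds $v,v_{\rm r}>0$. The resonators are the shells $D_j=\{r_j^-<r<r_j^+\}\subset\mathbb R^3$. For $\delta>0$ and $\omega\in\mathbb C$, put $k=\omega/v$, $k_{\rm r}=\omega/v_{\rm r}$, and

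$$
(\sigma,\kappa)=(1/\delta,\,k_{\rm r})\ \text{ in the shells},\qquad (\sigma,\kappa)=(1,\,k)\ \text{ elsewhere}.
$$

We call $\omega$ a *resonance* if there is a nonzero function $u$, called a *mode*, such that:

- $\Delta u+\kappa^2u=0$ off the spheres $r=r_j^\pm$;
- $u$ and $\sigma\,\partial_ru$ are continuous across these spheres;
- $u$ is outgoing.

Outgoing means that, for $r>R$, each spherical harmonic coefficient of $u$ of degree $\ell$ is a multiple of the spherical Hankel function $h_\ell(kr)=h_\ell^{(1)}(kr)$. If $k=0$, we use $r^{-\ell-1}$ instead. This is the Sommerfeld condition continued to complex frequencies, as in [1, §3.1].

Let $V=\operatorname{diag}(|D_1|,\dots,|D_N|)$ and

$$
c_0=4\pi R,\qquad c_j=\frac{4\pi r_j^-r_{j+1}^+}{r_j^--r_{j+1}^+}\quad(1\le j<N),\qquad c_N=0 .
$$

The *capacitance matrix* of [1] is the symmetric tridiagonal matrix $C$ given by

$$
(Cx)_j=c_{j-1}(x_j-x_{j-1})+c_j(x_j-x_{j+1}),\qquad x_0=x_{N+1}=0. \tag{1}
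$$

It is positive definite, since $x^TCx=\sum_{j=0}^{N-1}c_j(x_j-x_{j+1})^2$. Thus $Ca=\lambda Va$ has a basis of real eigenvectors with positive eigenvalues. The first $N-1$ rows of this equation determine $a$ from its first entry. Hence the eigenvalues are simple, and every eigenvector has nonzero first entry. Write

$$
Ca_n=\lambda_nVa_n,\qquad a_n^TVa_n=1,\qquad 0<\lambda_1<\dots<\lambda_N,
$$

and let $\alpha_n\neq0$ be the first entry of $a_n$.

**Theorem.** *There are $\omega_0,\delta_0>0$ such that, for $0<\delta<\delta_0$, the disc $|\omega|<\omega_0$ contains exactly $2N$ resonances. They are convergent power series in $\sqrt\delta$, and*

$$
\omega_n^\pm(\delta)=\pm v_{\rm r}\sqrt{\lambda_n\delta}\;-\;2\pi i\,R^2\,\frac{v_{\rm r}^2}{v}\,\alpha_n^2\,\delta+O(\delta^{3/2}),\qquad n=1,\dots,N. \tag{2}
$$

*Each has a single mode up to scaling, and this mode is radial.*

This contains the main theorem of [1], Theorem 3.6, where $\alpha_n^2$ is written $a_n^TE_1a_n$. The subwavelength resonances of [1] are those that depend continuously on $\delta$ and tend to $0$ with it. For small $\delta$ they lie in our disc, so they are exactly the $2N$ branches (2).

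## 2. Earlier proofs and what is new

For separated resonators of general shape, asymptotics of this kind were obtained with layer potentials and Gohberg–Sigal theory; see [3, 4]. Feppon and Ammari [5] proved analyticity in $\sqrt\delta$ in that setting, assuming simple capacitance eigenvalues. For nested resonators, Deng, Kong, Li, Liu and Zhu [2] counted the resonances, again using layer potentials and Gohberg–Sigal theory.

Formula (2) is due to Deng, Kong, Liu and Zhu [1], and theirs is the only proof for general $N$ that I know. Following [6], it has four stages:

1. Compute and expand a $2N\times2N$ Dirichlet-to-Neumann matrix.
2. Reduce to an $N\times N$ system, using a modified coercive form and the Lax–Milgram theorem.
3. Expand the solutions of $N$ auxiliary boundary value problems in $\omega$ and $\delta$.
4. Perturb an eigenpair by the implicit function theorem in $\mathbb C^{N+1}$.

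That Dirichlet-to-Neumann matrix acts only on radial data. The restriction to radial modes is justified there by reference to [2].

The closest work in method is by Huang, Li, Liu and Shao [8], who recover the one-dimensional analogue [7] using transfer matrices. Their characteristic function has a high-order zero at the origin, which they resolve with Newton polygons.

**What is new here is the proof.** Transfer matrices are classical, and the scaled variable $\omega^2/\delta$ already appears in [1]. The new step is to keep this variable *alongside both* $\omega$ and $\delta$, so that it enters exactly once per shell. The characteristic function is then a polynomial of degree at most $N$ in that variable, with simple roots. This gives existence, the exact count and the expansion together.

The argument replaces all four stages above. It needs no layer potentials, no form of Rouché's theorem and no Newton polygon. Non-radial modes are excluded directly, by one integration by parts.

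No result of [1]–[8] is used. Besides linear algebra and separation of variables, we use three textbook facts.

- The Hankel functions satisfy $h_0(z)=-ie^{iz}/z$ and the recurrences [9, §§10.49, 10.51]
$$
zh_\ell'=\ell h_\ell-zh_{\ell+1}\quad(\ell\ge0),\qquad zh_{\ell+1}=(2\ell+1)h_\ell-zh_{\ell-1}\quad(\ell\ge1). \tag{3}
$$
- For a regular linear ODE whose coefficients are polynomial in a parameter, the solution with fixed initial data is entire in that parameter.
- *Implicit function theorem.* Let $g(w,\zeta)$ be holomorphic near $(w_0,0)\in\mathbb C\times\mathbb C^m$, with $g=0$ and $\partial_wg\ne0$ at that point. Fix a sufficiently small disc about $w_0$. Then, for $\zeta$ near $0$, the function $g(\cdot,\zeta)$ has exactly one zero in that disc, and this zero is holomorphic in $\zeta$.

## 3. Proof

### Step 1. Low-frequency modes are radial

Assume $|k|R\le\frac12$ and $|k_{\rm r}|R\le\frac12$. Put $z=kR$ and $t_\ell=zh_{\ell+1}(z)/h_\ell(z)$, with $t_\ell=2\ell+1$ if $z=0$. By (3),

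$$
t_0=1-iz,\qquad t_\ell=2\ell+1-z^2/t_{\ell-1}.
$$

Induction gives $|t_\ell-(2\ell+1)|\le\frac12$. For $z\neq0$, the same induction shows that no $h_\ell(z)$ vanishes.

Let $f(r)$ be a spherical harmonic coefficient of degree $\ell\ge1$ of a mode. On each layer,

$$
(\sigma r^2f')'=\sigma\big(\ell(\ell+1)-\kappa^2r^2\big)f.
$$

The functions $f$ and $\sigma f'$ are continuous, and are bounded near $0$. By (3), the outgoing condition gives $Rf'(R+)=(\ell-t_\ell)f(R)$. Multiplying the equation by $\bar f$ and integrating by parts yields

$$
\int_0^R\sigma\Big(r^2|f'|^2+\big(\ell(\ell+1)-\kappa^2r^2\big)|f|^2\Big)\,dr=R(\ell-t_\ell)|f(R)|^2 .
$$

The left side has real part at least $\int_0^R\sigma|f|^2\,dr$, and the right side has real part at most $0$. So $f=0$ on $[0,R]$, and hence everywhere. Thus the mode is radial.

### Step 2. The resonance condition is a polynomial

For radial $u$, put $p=4\pi\sigma r^2u'$. The equation and the transmission conditions say that $(u,p)$ is continuous and that, on each layer,

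$$
u'=\frac{p/\sigma}{4\pi r^2},\qquad (p/\sigma)'=-4\pi r^2s\,u,\qquad s=\kappa^2 .
$$

Let $I$ be the radial interval of a shell or of a gap between shells. The matrix carrying $(u,p)^T$ outward across $I$ has the form

$$
\begin{pmatrix}A(s)&B(s)/\sigma\\-\sigma s\,W(s)&H(s)\end{pmatrix}, \tag{4}
$$

where $A,B,W,H$ are entire functions depending only on $I$, and

$$
A(0)=H(0)=1,\qquad B(0)=\int_I\frac{dr}{4\pi r^2},\qquad W(0)=\int_I4\pi r^2\,dr .
$$

Indeed, the system for $(u,p/\sigma)$ does not involve $\sigma$. When $s=0$, $p$ is constant, which gives $A(0)$, $B(0)$ and $H(0)$. The solution starting from $(1,0)$ ends with $p=-\sigma s\int_I4\pi r^2u\,dr$, and it has $u\equiv1$ when $s=0$. This gives the lower left entry and $W(0)$.

In a shell, $\sigma s$ equals

$$
\lambda=\frac{\omega^2}{v_{\rm r}^2\,\delta}, \tag{5}
$$

so the matrix (4) of $D_j$ is

$$
S_j=\begin{pmatrix}A_j(k_{\rm r}^2)&\delta B_j(k_{\rm r}^2)\\-\lambda W_j(k_{\rm r}^2)&H_j(k_{\rm r}^2)\end{pmatrix}. \tag{6}
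$$

Let $G_j$ be the matrix (4) of the gap $r_{j+1}^+<r<r_j^-$, where $\sigma=1$ and $s=k^2$.

In the core $r<r_N^-$, a radial mode is a multiple of $\sin(kr)/(kr)$. Let $y$ be the vector $(u,p)^T$ of this function at $r_N^-$. It is entire in $k^2$.

For $r>R$, the mode must be a multiple of $e^{ikr}/r$. This is equivalent to $(c_0-4\pi iR^2k)\,u(R)+p(R)=0$. Hence a radial mode exists if and only if

$$
P(\lambda;\omega,\delta):=\big(c_0-4\pi iR^2\omega/v,\ \ 1\big)\;S_1G_1S_2\cdots G_{N-1}S_N\,y \tag{7}
$$

vanishes at the value (5) of $\lambda$. That mode is then unique up to scaling.

**Now regard $\lambda$, $\omega$ and $\delta$ in (6) and (7) as three independent complex variables.** Each $S_j$ is affine in $\lambda$, and no other factor contains $\lambda$. So $P$ is a polynomial in $\lambda$ of degree at most $N$, with coefficients entire in $(\omega,\delta)$.

### Step 3. The roots of the polynomial

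At $\omega=\delta=0$,

$$
S_j=\begin{pmatrix}1&0\\-\lambda|D_j|&1\end{pmatrix},\qquad G_j=\begin{pmatrix}1&1/c_j\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1\\0\end{pmatrix}.
$$

Let $(x_j,p_j)^T$ be the vector on which $S_j$ acts in (7), and let $(x_j,p_{j-1})^T$ be its image. The notation is consistent because $S_j$ preserves the first entry and $G_{j-1}$ preserves the second. These entries are polynomials in $\lambda$. They satisfy $x_N=1$ and

$$
p_j-p_{j-1}=\lambda|D_j|x_j,\qquad p_j=c_j(x_j-x_{j+1})\qquad(1\le j\le N).
$$

Put $F(\lambda)=P(\lambda;0,0)=c_0x_1+p_0$. By (1), we have $(Cx)_1=c_0x_1+p_1$, and $(Cx)_j=p_j-p_{j-1}$ for $j\ge2$. Therefore

$$
(C-\lambda V)\,x(\lambda)=F(\lambda)\,e_1,\qquad e_1=(1,0,\dots,0)^T. \tag{8}
$$

(This is the classical recursion for a chain of masses and springs; compare [10].) Multiplying (8) by $a_n^T$ gives

$$
(\lambda_n-\lambda)\,a_n^TVx(\lambda)=\alpha_nF(\lambda). \tag{9}
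$$

Thus $F(\lambda_n)=0$. By (8), $x(\lambda_n)=m_na_n$ for a scalar $m_n$, and $m_n\ne0$ because $x_N=1$. Differentiating (9) at $\lambda_n$ gives

$$
\partial_\lambda P(\lambda_n;0,0)=-m_n/\alpha_n\ne0 .
$$

Every factor of (7) except the row vector is even in $\omega$. Since $x_1(\lambda_n)=m_n\alpha_n$, it follows that

$$
\partial_\omega P(\lambda_n;0,0)=-\frac{4\pi iR^2}{v}\,m_n\alpha_n .
$$

By the implicit function theorem, $P(\cdot\,;\omega,\delta)$ has roots $\Lambda_1,\dots,\Lambda_N$ that are holomorphic near $(\omega,\delta)=(0,0)$, with

$$
\Lambda_n(\omega,\delta)=\lambda_n-\frac{4\pi iR^2\alpha_n^2}{v}\,\omega+O(|\omega|^2+|\delta|). \tag{10}
$$

Near $(0,0)$, these $N$ roots are distinct and $P(\cdot\,;\omega,\delta)$ is not the zero polynomial. Its degree is at most $N$, so **it has no other root in $\mathbb C$.**

### Step 4. Solving for the frequency

Let $|\omega|$ and $\delta>0$ be small, with no restriction on the ratio $\omega^2/\delta$. By Steps 1–3, $\omega$ is a resonance if and only if $\omega^2=\delta v_{\rm r}^2\Lambda_n(\omega,\delta)$ for some $n$. Equivalently,

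$$
\omega-\varepsilon\,v_{\rm r}\sqrt{\Lambda_n(\omega,\varepsilon^2)}=0 \tag{11}
$$

for some $n$ and some $\varepsilon\in\{\sqrt\delta,-\sqrt\delta\}$. We take the principal square root, which is holomorphic near $\lambda_n>0$.

At $\omega=\varepsilon=0$, the left side of (11) vanishes and has $\omega$-derivative $1$. So there is $\omega_0>0$ such that, for each $n$ and all small $\varepsilon$, equation (11) has exactly one solution $\Omega_n(\varepsilon)$ in $|\omega|<\omega_0$. This solution is holomorphic in $\varepsilon$, and (11) gives $\Omega_n(\varepsilon)=\varepsilon v_{\rm r}\sqrt{\lambda_n}+O(\varepsilon^2)$. Substituting (10) into (11), we obtain

$$
\begin{aligned}
\Omega_n(\varepsilon)&=\varepsilon v_{\rm r}\left(\sqrt{\lambda_n}-\frac{2\pi iR^2\alpha_n^2}{v\sqrt{\lambda_n}}\,\Omega_n(\varepsilon)+O(\varepsilon^2)\right)\\
&=\varepsilon v_{\rm r}\sqrt{\lambda_n}-2\pi iR^2\,\frac{v_{\rm r}^2}{v}\,\alpha_n^2\,\varepsilon^2+O(\varepsilon^3).
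\end{aligned}
$$

The resonances in the disc are therefore exactly the numbers $\omega_n^\pm(\delta)=\Omega_n(\pm\sqrt\delta)$, and they satisfy (2). They are distinct for small $\delta$, because their $2N$ leading coefficients $\pm v_{\rm r}\sqrt{\lambda_n}$ are distinct. The assertion about modes was proved in Steps 1 and 2. $\qquad\blacksquare$

**Remark.** The speeds may also depend on $\delta$, provided they stay in a compact subset of $(0,\infty)$. Indeed, $P$ is holomorphic in $v$ and $v_{\rm r}$, and $F$ does not depend on them. We may carry them as extra parameters in both uses of the implicit function theorem. By compactness, $\omega_0$, $\delta_0$ and the error bound in (2) are then uniform.

## References

1. Y. Deng, L. Kong, Y. Liu, L. Zhu, *Mathematical analysis of subwavelength resonant acoustic scattering in multi-layered high-contrast structures*, arXiv:2504.05619 (2025).
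2. Y. Deng, L. Kong, H. Li, H. Liu, L. Zhu, *Mathematical theory on multi-layer high contrast acoustic subwavelength resonators*, arXiv:2411.08938 (2024).
3. H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee, H. Zhang, *Minnaert resonances for acoustic waves in bubbly media*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1975–1998.
4. H. Ammari, B. Davies, E. O. Hiltunen, *Functional analytic methods for discrete approximations of subwavelength resonator systems*, arXiv:2106.12301 (2021).
5. F. Feppon, H. Ammari, *Modal decompositions and point scatterer approximations near the Minnaert resonance frequencies*, Stud. Appl. Math. 149 (2022).
6. F. Feppon, H. Ammari, *Subwavelength resonant acoustic scattering in fast time-modulated media*, J. Math. Pures Appl. 187 (2024).
7. F. Feppon, Z. Cheng, H. Ammari, *Subwavelength resonances in one-dimensional high-contrast acoustic media*, SIAM J. Appl. Math. 83 (2023).
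8. Y. Huang, B. Li, P. Liu, Y. Shao, *Resonance analysis of one-dimensional acoustic media: a propagation matrix approach*, arXiv:2512.01734 (2025).
9. *NIST Digital Library of Mathematical Functions*, Chapter 10.
10. F. R. Gantmacher, M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems*, revised edition, AMS Chelsea, 2002.
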